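\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\numberwithin{equation}{section}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bX}{\mathbb{X}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\Fp}{\mathfrak{p}}
\newcommand{\Fu}{\mathfrak{u}}
\newcommand{\eps}{\varepsilon}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\codim}{\operatorname{codim}}

\begin{document}

\title[The Deligne--Simpson problem for $SO(2m+1)$]{Products of conjugacy classes and the Deligne--Simpson problem for $SO(2m+1)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $G$ be a complex orthogonal or symplectic group. We ask when given semisimple conjugacy classes of $G$ contain an irreducible tuple of matrices with product one, and we give a sufficient condition in terms of a Kac--Moody root system.

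For $SO(2m+1)$ and generic eigenvalues, with arbitrary multiplicities, this solves the problem: such a tuple exists if and only if one exists in $GL(2m+1)$.

For all orthogonal and symplectic groups in at least $15$ variables, and arbitrary eigenvalues, we prove existence under a bound on the highest multiplicities which is optimal up to an additive constant.
\end{abstract}

\maketitle

\section{Introduction}\label{S:intro}

Let $G$ be the isometry group of a non-degenerate bilinear form on $\bC^n$, either symmetric ($\eps=1$, $G=O(n)$) or alternating ($\eps=-1$, $G=Sp(n)$). Let $C_1,\ldots,C_k$ be semisimple conjugacy classes of $G$ whose determinants have product one. A \emph{solution} is a tuple of elements $g_i\in C_i$ with $g_1\cdots g_k=1$. It is \emph{irreducible} if it preserves no proper non-zero subspace of $\bC^n$. The Deligne--Simpson problem asks when an irreducible solution exists.

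The eigenvalues of $C_i$ other than $\pm1$ come in pairs $\{\lambda,\lambda^{-1}\}$. Choose one number from each distinct pair of each class. We call the classes \emph{generic} if these numbers are algebraically independent over $\bQ$. The multiplicities, including those of $\pm1$, are unrestricted. The answer for generic classes is also the answer on a dense Zariski open set of eigenvalues.

\begin{thm}\label{T:odd}
Suppose $n$ is odd. Generic semisimple classes in $O(n)$, and in particular in $SO(n)$, have an irreducible solution if and only if the classes of $GL(n)$ containing them have one. This happens exactly when their vector of multiplicities lies in the set of roots $\Sigma$ defined below.
\end{thm}

The statement is false for even $n$. Five generic classes with eigenvalues $\lambda_i,\lambda_i,\lambda_i^{-1},\lambda_i^{-1}$ have an irreducible solution in $GL(4)$. They have none in $O(4)$, because the necessary condition $\sum\dim C_i\geq2\dim G$ fails.

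With a little room in the multiplicities, neither parity nor genericity matters.

\begin{thm}\label{T:all}
Suppose $G$ is $O(n)$ or $Sp(n)$ with $n\geq15$, and let $w_i$ be the largest dimension of an eigenspace of $C_i$. If
$$\sum_{i=1}^k w_i\leq(k-2)n-7,$$
then solutions exist, and the irreducible ones are dense among them.
\end{thm}

When the eigenvalues of highest multiplicity have product one, the inequality $\sum w_i\leq(k-2)n$ is necessary for an irreducible solution, by Scott's inequality \cite{Sc}. So only the constant $7$ can be improved.

For $GL(n)$ the problem has been solved, through work of Simpson \cite{Si}, Katz \cite{Ka}, Kostov \cite{Ko}, Crawley-Boevey \cite{CB1}, Crawley-Boevey and Shaw \cite{CBS}, and most recently Crawley-Boevey and Hubery \cite{CBH} and Shu \cite{Sh}. Hennecart gives another proof and lists other reductive groups as a further direction \cite{He}. Outside type $A$ much less is known. Generic character varieties with a regular semisimple class have been studied by counting points \cite{KNWG}, and Lennen gives dimension bounds for orthogonal and symplectic character varieties with three punctures \cite{Le}. Teleman and Woodward describe products of classes in compact groups \cite{TW}, which concerns unitary solutions only. An irregular variant is treated in \cite{JY,KW}. Theorem \ref{T:odd} is the type $B$ counterpart of Kostov's theorem for generic diagonalizable classes.

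We now introduce the root system. Label the possible eigenvalues of $C_i$ by $A_i=\bZ/h_i$, with $h_i$ even, so that $a$ and $a^*=-a$ label inverse eigenvalues. The labels $0$ and $h_i/2$ stand for $1$ and $-1$. We call them \emph{signs} and write them as $+$ and $-$. The other labels are \emph{complex}. We regard the $A_i$ as disjoint, and refer to $i$ as a \emph{point}.

A \emph{vector} $\alpha$ is a family of integers $\alpha_a$ such that $\sum_{a\in A_i}\alpha_a$ does not depend on $i$. This sum is its \emph{rank} $\rk\alpha$. With the form
$$(\alpha,\beta)=(2-k)\rk\alpha\,\rk\beta+\sum_a\alpha_a\beta_a,$$
the vectors are the root lattice of a star-shaped graph. The roots of rank zero are the differences $e_a-e_b$ of two labels at one point. The roots of rank one choose one label at each point. Any ordering of the labels gives a set of simple roots: the rank one root formed by the first labels, and the differences of successive labels. Roots of positive rank are positive for every ordering, and have non-negative entries.

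Set $(\alpha^*)_a=\alpha_{a^*}$. We call $\alpha$ \emph{balanced} if $\alpha^*=\alpha$ and $\sum_i\alpha_{i,-}$ is even. The multiplicities of $C_1,\ldots,C_k$ form a balanced vector, their \emph{type}. Put $p(\alpha)=1-\frac12(\alpha,\alpha)$. Let $\Sigma$ be the set of balanced positive roots $\alpha$ such that $p(\alpha)>\sum_jp(\beta_j)$ whenever $\alpha$ is a sum of two or more balanced positive roots $\beta_j$. Finally, set
$$\ell(\alpha)=\frac12\sum_{a\text{ complex}}\alpha_a-\rk\alpha,\qquad D(\alpha)=-\frac12(\alpha,\alpha)-\eps\,\ell(\alpha).$$
For classes of type $\alpha$ one has $D(\alpha)=\sum\dim C_i-2\dim G$. The product map is a submersion at an irreducible solution, so irreducible solutions, if there are any, depend on $D(\alpha)$ parameters up to conjugacy.

We say that $\alpha$ is \emph{solvable} if generic classes of type $\alpha$ have an irreducible solution in $G$. Applying automorphisms of $\bC$ shows that the choice of generic eigenvalues is immaterial. Our general result is the following.

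\begin{thm}\label{T:main}
Suppose the type $\alpha$ lies in $\Sigma$. If $\alpha$ is a real root, it is solvable if and only if $D(\alpha)=0$. If $\alpha$ is an imaginary root, it is solvable provided neither of the following holds.
\begin{enumerate}
\item[(a)] $\alpha=\beta+\beta^*$ for a root $\beta$ with $D(\alpha)\leq-(\beta,\beta)$.
\item[(b)] $\alpha=2\delta+\alpha_0$, where $\delta\in\Sigma$ is imaginary, $D(\delta)=-2$, $\alpha_0$ is a non-zero sum of balanced positive roots, and $(\delta,\alpha_0)\geq-2$.
\end{enumerate}
\end{thm}

The method comes from Wright's work on sums of adjoint orbits of compact groups \cite{W}. He shows that a sum has interior by showing that a general tuple has finite stabilizer. For this it is enough to exclude maximally singular elements, which he does by a dimension count on incidence varieties. We apply this scheme to $G$--bundles on an orbifold line, where a maximally singular element is a splitting $B\oplus E_0\oplus B^*$. The splittings that survive the count are removed by a reflection, or lead to (a). Our stabilizers can also be unipotent, which leads to (b). Wright's counting lemma then gives Theorem \ref{T:all}. The use of orbifold bundles for the Deligne--Simpson problem is due to Crawley-Boevey \cite{CB1}.

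We will use the solution for $GL(n)$ in the following form. Sufficiency is in \cite{CBS}, and necessity is in \cite{CBH,Sh}. These sources use the roots $\beta$ with $\prod_a\xi_a^{\beta_a}=1$, where the $\xi_a$ are the eigenvalues. For generic classes these are exactly the balanced roots.

\begin{thm}\label{T:GL}
Generic classes of type $\alpha$ have an irreducible solution in $GL(n)$ if and only if $\alpha\in\Sigma$.
\end{thm}

Section \ref{S:roots} reduces the problem by reflections. In Section \ref{S:bundles} we study general bundles and prove Theorem \ref{T:main}. Theorem \ref{T:odd} is deduced in Section \ref{S:odd}, and Theorem \ref{T:all} in Section \ref{S:all}.

We do not treat classes that are not semisimple, nor special eigenvalues outside the range of Theorem \ref{T:all}. For even $n$, we do not decide in general which types satisfying (a) or (b) are solvable.

\section{Roots and reflections}\label{S:roots}

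We use standard facts about roots \cite[Ch.~5]{Kac2}. In particular, the Weyl group preserves the set of positive imaginary roots, and a vector which is a positive rational multiple of an imaginary root is a root. We write $s_\beta$ for the reflection in a real root $\beta$.

Two roots of rank one that differ at $j$ points have inner product $2-j$. Balanced roots have non-zero rank. We will often use the following observation.
\begin{equation}\label{E:rank}
\text{If $\beta,\rho$ are roots with $\rk\beta=1$ and $\rk\rho\geq2$, then $\rk s_\beta\rho>0$.}
\end{equation}
Indeed, $\beta$ is simple for some ordering, so $\rk s_\beta\rho\geq0$ for every root $\rho\neq\beta$ of positive rank. Also, $s_\beta$ takes roots of rank zero to roots of rank at most one.

\begin{lem}\label{L:cone}
Suppose $\gamma,\gamma'$ have positive rank, $(\gamma,\gamma)\leq0$ and $(\gamma',\gamma')\leq0$. Then $(\gamma,\gamma')\leq0$, and equality forces $\gamma,\gamma'$ to be proportional and isotropic.

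If $\alpha\in\Sigma$ is imaginary, then $(\alpha,\rho)\leq0$ for every balanced positive root $\rho$.
\end{lem}

\begin{proof}
Rescale $\gamma,\gamma'$ to have equal rank. The form is positive definite in rank zero, and
$$2(\gamma,\gamma')=(\gamma,\gamma)+(\gamma',\gamma')-(\gamma-\gamma',\gamma-\gamma').$$
This gives the first claim. If $d=(\alpha,\rho)>0$, then $\rho$ is therefore real, and the decomposition $\alpha=s_\rho\alpha+d\rho$ contradicts $\alpha\in\Sigma$.
\end{proof}

We measure the failure of self-duality by
$$\nu(\beta)=\sum_{\{a,a^*\}}(\beta_a-\beta_{a^*})^2=(\beta,\beta)-(\beta,\beta^*).$$
If $\gamma$ is a root of rank one with $\nu(\gamma)=2$, then $(\gamma,\gamma^*)=0$, and we call $s_\gamma s_{\gamma^*}$ a \emph{double reflection}.

\begin{lem}\label{L:invariance}
A double reflection commutes with $*$ and preserves $D$, the set of balanced positive roots, and $\Sigma$. On balanced vectors it preserves the parity of the rank and of the entries at signs.
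\end{lem}

\begin{proof}
We have $\ell(\gamma)=\ell(\gamma^*)=0$, and a balanced vector $\rho$ is sent to $\rho-(\rho,\gamma)(\gamma+\gamma^*)$. It remains to check that a balanced positive root $\rho$ stays positive. If $\rk\rho=1$, then $(\rho,\gamma)\leq0$. Otherwise $s_\gamma\rho$ has positive rank by \eqref{E:rank} and is not $\gamma^*$. So $s_{\gamma^*}s_\gamma\rho$ has non-negative rank, and being balanced it has positive rank.
\end{proof}

A double reflection corresponds to two of Katz's middle convolutions \cite{Ka,DR}. To keep track of the bilinear form we construct it directly, using realizations of rational matrix functions \cite{BGK}.

A realization $F(z)=S+C(z-A)^{-1}B$ is \emph{minimal} if the images of the $A^jB$ span the domain of $A$ and the $CA^j$ have no common kernel. In that case the poles of $F$ are the eigenvalues of $A$. They are all simple if and only if $A$ is semisimple, and then the ranks of the residues are the multiplicities. If $S$ is invertible, $F^{-1}$ has a minimal realization with $A-BS^{-1}C$ in place of $A$.

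\begin{prop}\label{P:reflect}
If $\alpha$ is solvable and $\rk\alpha\geq2$, then its image under a double reflection is solvable, with the same $\eps$.
\end{prop}

\begin{proof}
We may permute the classes by braid moves, and multiply them by signs with product one. So assume that $\gamma$ has complex labels $a,b$ at the points $1,2$, with eigenvalues $\lambda,\mu$, and the label $+$ elsewhere.

Let $(g_i)$ be an irreducible solution on $V$. For $i\geq3$ the space $U_i=\im(1-g_i)$ is non-degenerate. Let $U$ be the external orthogonal sum of these spaces, and let $u=\dim U$. Then $u>0$ and $(\alpha,\gamma)=\alpha_a+\alpha_b-u$. Let $\iota=\sum\iota_i:U\to V$ be the sum of the inclusions, and denote adjoints by $\dagger$. Define a block upper triangular $S\in\End U$ by
$$S_{ii}=(1-g_i|_{U_i})^{-1},\qquad S_{ij}=\iota_i^\dagger\iota_j\quad(i<j).$$
Direct multiplication gives $S+S^\dagger=\iota^\dagger\iota$ and $g_3\cdots g_k=1-\iota S^{-1}\iota^\dagger$. Set
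$$F(z)=S+\iota^\dagger g_1(z-g_1)^{-1}\iota.$$
Then $F(1/z)^\dagger=-F(z)$. The span of the $g_1^j\iota U$ is invariant under all the $g_i$, so it is $V$. By adjointness, the realization is minimal. The operator in the realization of $F^{-1}$ is $g_3\cdots g_kg_1=g_2^{-1}$.

Now set
$$F'(z)=\frac{(z-\lambda)(z-\lambda^{-1})}{(z-\mu)(z-\mu^{-1})}\,F(z).$$
This has the same symmetry, and $F'(\infty)=S$. At $\mu$, the local Smith form of $F$ has $\alpha_b$ entries $z-\mu$, and the other entries are $1$. At $\lambda$ it has $\alpha_a$ entries $(z-\lambda)^{-1}$, and the other entries are $1$. The same holds at $\mu^{-1}$ and $\lambda^{-1}$. So $F'$ is regular at $\lambda^{\pm1}$, and has at most simple poles at $\mu^{\pm1}$, with residues of rank $u-\alpha_b$. Its inverse is regular at $\mu^{\pm1}$, and has at most simple poles at $\lambda^{\pm1}$, with residues of rank $u-\alpha_a$. Nothing changes at other points.

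Write $F'=S+\sum_\zeta\zeta(z-\zeta)^{-1}P_\zeta$. The symmetry says that $P_\zeta^\dagger=P_{1/\zeta}$ and $\sum P_\zeta=S+S^\dagger$. Let $V'=\bigoplus_\zeta U/\ker P_\zeta$, and pair the summands for $\zeta$ and $1/\zeta$ by $\langle P_\zeta x,y\rangle$. This is a non-degenerate form of sign $\eps$. Let $g_1'$ be the isometry acting by $\zeta$ on the summand for $\zeta$, and let $\iota':U\to V'$ be the diagonal map. Then
$$F'(z)=S+\iota'^\dagger g_1'(z-g_1')^{-1}\iota'$$
is a minimal realization, and $\iota'^\dagger\iota'=S+S^\dagger$. In particular $\iota'$ embeds each $U_i$ isometrically.

For $i\geq3$, let $g_i'$ be $g_i$ on $U_i$ and the identity on its orthogonal complement in $V'$. The matrix attached to these elements is again $S$. Define $g_2'$ by $g_1'\cdots g_k'=1$. Then $g_2'^{-1}$ is the operator in a minimal realization of $F'^{-1}$. So $(g_i')$ is a solution of type $\alpha-(\alpha,\gamma)(\gamma+\gamma^*)$, with $\lambda$ and $\mu$ exchanged.

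Suppose $W'\subset V'$ is non-zero and invariant. The orthogonal projection to $U_i$ is a polynomial in $g_i'$, so $Y=\bigoplus_i(W'\cap U_i)$ contains $\iota'^\dagger W'$. By minimality $Y\neq0$. It is preserved by $S$ and $F'(z)$, hence by $F(z)$. So the span $W$ of the $g_1^j\iota Y$ satisfies $\iota^\dagger W\subset Y$. It follows that $W$ is a non-zero invariant subspace of $V$. Thus $W=V$, $Y=U$ and $W'=V'$.
\end{proof}

Call $\alpha$ \emph{reduced} if $(\alpha,\gamma)\leq0$ for all rank one roots $\gamma$ with $\nu(\gamma)=2$. Lowering the rank by double reflections, we can make any element of $\Sigma$ reduced.

If $w_i$ is the largest entry of $\alpha$ at the point $i$, set
$$e(\alpha)=(k-2)\rk\alpha-\sum_iw_i.$$
Call $\alpha$ \emph{dominant} if $e(\alpha)\geq0$. Equivalently, $\alpha$ pairs non-positively with every rank one root, and hence with every vector having non-negative entries. A reduced vector need not be dominant, but it is at most two reflections away.

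\begin{lem}\label{L:reduced}
Suppose $\alpha\in\Sigma$ is imaginary and reduced. Let $\cS$ be the set of roots $\rho$ of positive rank with $(\alpha,\rho)>0$. Every $\rho\in\cS$ is real, is not balanced, and has $\nu(\rho)\leq1$.

If $\alpha$ is not dominant, let $\beta$ be a rank one root choosing a largest entry of $\alpha$ at each point. After renumbering the points, one of the following holds.
\begin{enumerate}
\item[(A)] $s_\beta\alpha$ is dominant.
\item[(B)] $\beta$ has a single complex label $a$, at the point $1$. The root $\beta'$ obtained by replacing $a$ with $a^*$ and changing the sign at the point $2$ lies in $\cS$. The vector $s_\beta s_{\beta'}\alpha$ is dominant, and its largest entry at the point $2$ occurs at both signs.
\end{enumerate}
\end{lem}

\begin{proof}
By Lemma \ref{L:cone}, the elements of $\cS$ are real and not balanced. If $\rho$ is real and $\nu(\rho)\geq3$, then $\rho+\rho^*$ is a balanced real root or has non-positive square. As $(\alpha,\rho)=(\alpha,\rho^*)$, the same lemma gives $\rho\notin\cS$. To summarize:
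\begin{equation}\tag{$\ast$}
\begin{gathered}
\text{no element of $\cS$ is balanced, or has $\nu\geq3$,}\\
\text{or has rank one and $\nu=2$.}
\end{gathered}
\end{equation}

If $\alpha$ is dominant, $\cS$ is empty. So suppose $d=(\alpha,\beta)>0$. Write $\beta[b]$ for the root obtained by substituting the label $b$ into $\beta$, and set $d_b=(\alpha,\beta[b])\leq d$. If a rank one root $\gamma$ differs from $\beta$ by the labels $b_i$, $i\in I$, then
$$(s_\beta\alpha,\gamma)=\sum_{i\in I}d_{b_i}-d.$$
Suppose (A) fails, so that this is positive for some $\gamma$. We may assume that all $d_{b_i}>0$, and necessarily $|I|\geq2$.

If $\nu(\beta)=0$, then no $b_i$ is a sign, since $\beta[b_i]$ would be balanced. So $s_\beta\gamma=\gamma+(|I|-2)\beta\in\cS$ has $\nu=|I|$ and rank $|I|-1$, contrary to $(\ast)$.

Hence $\beta$ has a single complex label $a$, say at the point $1$. For $i\neq1$, $(\ast)$ forces $b_i$ to be the sign opposite to that of $\beta$. This cannot happen at two points $i,j$, since $\beta[b_i]+\beta[b_j]^*$ would be a balanced root in $\cS$. So we may take $I=\{1,2\}$, and $\beta'=\beta[b_2]^*$ lies in $\cS$.

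Put $d'=(\alpha,\beta')\leq d$ and $\sigma=s_\beta s_{\beta'}$. Since $(\beta,\beta')=0$, we have $\sigma\alpha=\alpha-d\beta-d'\beta'$. We locate the largest entries of $\sigma\alpha$.
\begin{itemize}
\item At the point $2$ the two signs have equal entries. These are largest, because $d_b\leq0$ for complex $b$.
\item If $c$ is a sign at the point $1$, then one of $\beta[c]$, $\beta'[c]$ is balanced, so $\alpha_c\leq\alpha_a-d'$. The right side is the entry of $\sigma\alpha$ at $a^*$. So a largest entry occurs at a complex label other than $a$.
\item If $b$ is the opposite sign at a point $i\geq3$, then $\beta[b]+\beta'$ is a balanced root, so $d_b+d'\leq0$. So a largest entry occurs at the label of $\beta$ or at a complex label.
\end{itemize}
Choose a rank one root $\gamma$ at such largest entries, agreeing with $\beta$ at the point $2$. Let $c$ be its label at the point $1$, and let $j$ be the number of its complex labels at points $i\geq3$. Then
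$$\sigma\gamma=\begin{cases}\gamma+(j-1)\beta+(j-1)\beta'&\text{if }c=a^*,\\ \gamma+(j-1)\beta+j\beta'&\text{otherwise.}\end{cases}$$
If $j=0$, then $(\alpha,\sigma\gamma)\leq(\alpha,\gamma)-d\leq0$. If $j\geq1$, then $\sigma\gamma$ has rank $2j-1$ and $\nu=j+1$ in the first case, and $\nu=j+2$ in the second. So $(\ast)$ again gives $(\alpha,\sigma\gamma)\leq0$. Thus $\sigma\alpha$ is dominant and (B) holds.

It remains to bound $\nu(\rho)$ for $\rho\in\cS$ of rank at least two. In case (A) there is no such $\rho$, by \eqref{E:rank}. In case (B), $s_\beta\rho$ has positive rank and is not $\beta'$, so $\eta=\sigma\rho$ has non-negative rank. Since $(\sigma\alpha,\eta)>0$, its rank is zero. As $\rk\rho\geq2$, we must have $(\eta,\beta)=(\eta,\beta')=-1$. So $\rho=\beta[b]+\beta'$ for a label $b$ at a point $i\geq3$, and $\nu(\rho)\leq1$.
\end{proof}

\section{Stabilizers of general bundles}\label{S:bundles}

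Let $\bX$ be $\bP^1$ with orbifold points $x_i$ of order $h_i$. We identify $A_i$ with the characters of the isotropy group at $x_i$, so that $\mathcal O(ax_i)$ has character $a$ and degree $a/h_i$. The multiplicities of characters in the fibres of a vector bundle form a vector, its \emph{type}. The type of an indecomposable bundle is a root \cite{CB2}.

If $F$ has type $\gamma$, then $\deg F$ is congruent modulo $\bZ$ to $\sum_i\sum_{0\leq a<h_i}a\gamma_a/h_i$, and Riemann--Roch reads
$$\chi(F)=\rk F+\deg F-\sum_i\sum_{0\leq a<h_i}\frac a{h_i}\gamma_a.$$
In particular, self-dual bundles have balanced type. Write $R=\Lambda^2$ if $\eps=1$ and $R=S^2$ if $\eps=-1$, and set $\chi^-(F)=\chi(F)-\chi(F^*)$.

Below, $\sum'$ runs over all $i$ and all $a\in A_i$ with $0<a<h_i/2$. For such $a$, and $\gamma=\gamma^*$ with non-negative entries, set $M_a(\gamma)=\sum_{-a<c\leq a}\gamma_c$. Note that
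\begin{equation}\label{E:M}
\gamma_a\leq M_a(\gamma)\leq\rk\gamma-\gamma_a.
\end{equation}
For a bundle $B$ of type $\beta$, set $j(B)=2\deg B-\sum'(\beta_a-\beta_{a^*})2a/h_i$. This is an integer with the parity of $\sum_i\beta_{i,-}$.

\begin{lem}\label{L:RR}
If $B$ has type $\beta$ and $F\cong F^*$ has type $\gamma$, then $2\chi(RF)=-D(\gamma)$ and
\begin{align*}
\chi(B\otimes F)+\chi(B^*\otimes F)&=(\beta,\gamma),\\
\chi^-(B\otimes F)&=j(B)\rk\gamma+{\sum}'(\beta_a-\beta_{a^*})M_a(\gamma),\\
\chi^-(S^2B)-\chi^-(\Lambda^2B)&=2j(B)+{\sum}'(\beta_a-\beta_{a^*}).
\end{align*}
\end{lem}

\begin{proof}
For a bundle $H$ of type $\eta$, Riemann--Roch gives
$$\chi(H)+\chi(H^*)=(2-k)\rk\eta+\sum_i\eta_{i,+}.$$
The first two identities follow by counting invariants in the fibres.

It also gives $\chi^-(H)=2\deg H-\sum_c\eta_cs(c)$, where $s(c)=2c/h_i-\operatorname{sign}(c)$ for $|c|<h_i$. The function $s$ is odd on $\bZ/h_i$. For $0<a<h_i/2$ we have
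$$\sum_{c\in A_i}\gamma_cs(a+c)=\frac{2a}{h_i}\rk\gamma-M_a(\gamma),\qquad s(2a)=\frac{4a}{h_i}-1.$$
These give the last two identities.
\end{proof}

A \emph{$G$--bundle} is a bundle $E$ with a non-degenerate form of sign $\eps$. Its bundle of skew endomorphisms is $\ad E=RE$.

There is a $G$--bundle of each type $\alpha$. If $n$ is odd, the signs of odd multiplicity have product one and define an orthogonal line bundle, so we may assume $n$ is even. At each point, group the labels, counted with multiplicity, into pairs $\{a,a^*\}$ and at most one pair $\{+,-\}$, which we place last. This splits $\alpha$ into vectors of rank two. Those without a pair $\{+,-\}$ are realized by bundles $L\oplus L^*$. If the last one has such pairs, it has an even number of them, and it is realized by a flat $O(2)$--bundle with reflections at those points.

If $B\subset E$ is a subbundle, let $\Fp\subset\ad E$ consist of the endomorphisms preserving it. If $B$ is non-degenerate, then $\ad E/\Fp=B\otimes B^\perp$. If $B$ is isotropic, put $E_0=B^\perp/B$ and let $\Fu$ be the nilradical of $\Fp$. Then $\Fp/\Fu=(B\otimes B^*)\oplus\ad E_0$, and there are dual exact sequences
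\begin{equation}\label{E:seq}
\begin{gathered}
0\to RB\to\Fu\to B\otimes E_0\to0,\\
0\to B^*\otimes E_0\to\ad E/\Fp\to RB^*\to0.
\end{gathered}
\end{equation}
The next lemma is our form of Wright's incidence count.

\begin{lem}\label{L:general}
Every $G$--bundle lies in a family with irreducible base whose very general member $E$ satisfies $H^1(\ad E/\Fp)=0$ for all non-degenerate subbundles and all isotropic subbundles.
\end{lem}

\begin{proof}
The stack of $G$--bundles on $\bX$ is smooth. So the given bundle lies in a family over a smooth irreducible base $T$ whose Kodaira--Spencer map is everywhere surjective. The pairs consisting of a point of $T$ and a subbundle of either kind are parametrized by countably many varieties, which we may take to be smooth and irreducible. Remove from $T$ the images of those that do not dominate $T$, and the critical values of the others. At a remaining point every such subbundle follows every first order deformation. That is, $H^1(\Fp)\to H^1(\ad E)$ is onto. Since $H^2(\Fp)=0$, the claim follows.
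\end{proof}

We call such an $E$ \emph{general}. By \eqref{E:seq}, $H^1(RB^*)=0$ for each of its isotropic subbundles $B$.

A bundle is \emph{simple} if its only endomorphisms are scalars. The choice of exponents in the next proof adapts Schofield's canonical weight for quiver representations \cite{Sch}.

\begin{prop}\label{P:simple}
Suppose there is a simple $G$--bundle of type $\alpha$. Then all tuples of semisimple classes of type $\alpha$ have solutions, and $\alpha$ is solvable.
\end{prop}

\begin{proof}
Simplicity is an open condition, so we may take a simple general bundle $E$. It has $H^0(\ad E)=0$.

Choose $\theta_a\in\bC$ for $0<a<h_i/2$. Consider connections on $E$ that preserve the form and have logarithmic poles at the $x_i$, with residue $\pm(\theta_a-a/h_i)$ on the character $\pm a$ and $0$ on the signs. Residues are taken in a coordinate on $\bP^1$. Such connections exist locally. The obstruction to a global one lies in $H^1(\ad E\otimes\Omega_\bX)=H^0(\ad E)^*=0$.

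Suppose that at each point the numbers $\exp(\mp2\pi\sqrt{-1}\,\theta_a)$, $1$ and $-1$ are distinct. On the direct image of $E$ on $\bP^1$, the residue is block triangular, and its diagonal blocks are scalars that are distinct modulo $\bZ$. So the local monodromy is semisimple with these eigenvalues and multiplicities $\alpha$. This proves the first claim.

Let $B\subset E$ be a non-zero isotropic subbundle of type $\beta$. The bundles $RB$ and $\Fu$ have no sections. Also $H^1(\Fu)\neq0$, since otherwise the identity of $B$, as a section of $\Fp/\Fu$, would lift to $\ad E$. So $\chi(\Fu)<0$ and $\chi(RB)\leq0$. Generality gives $\chi(\ad E/\Fp)\geq0$ and $\chi(RB^*)\geq0$. Hence, by Lemma \ref{L:RR},
\begin{align*}
-1\geq\chi^-(\Fu)+\chi^-(RB)&=\chi^-(B\otimes E)-\chi^-(B\otimes B)+2\chi^-(RB)\\
&=(n-2\eps)j(B)+{\sum}'(\beta_a-\beta_{a^*})(M_a(\alpha)-\eps).
\end{align*}
If the connection preserves $B$, the residue theorem gives
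$$j(B)+2{\sum}'(\beta_a-\beta_{a^*})\theta_a=0.$$
Since $|\beta_a-\beta_{a^*}|\leq n$, this is impossible for every $B$ once each $2\theta_a$ is close enough to $(M_a(\alpha)-\eps)/(n-2\eps)$. If $n\leq2\eps$, no $B$ exists, as $\Fu$ would be zero, and any $\theta$ will do.

Choose such a $\theta$ giving generic eigenvalues. The monodromy preserves no non-zero isotropic subspace, so every invariant subspace is non-degenerate. A proper non-zero one would split $E$. So the monodromy is irreducible.
\end{proof}

We now exclude semisimple elements from the stabilizer, and then nilpotent ones. The first argument is modelled on Kac's study of generic decompositions \cite{Kac1}. The second uses the device of Happel and Ringel of taking an endomorphism of minimal rank \cite{HR}.

\begin{lem}\label{L:indec}
Suppose $\alpha\in\Sigma$ is imaginary and reduced, and $E$ is a general $G$--bundle of type $\alpha$. If $E$ is decomposable as a vector bundle, then condition \textup{(a)} of Theorem \ref{T:main} holds.
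\end{lem}

\begin{proof}
By \cite{QSS}, $E$ is an orthogonal sum of blocks. Each block is either indecomposable, or is \emph{hyperbolic}: a sum $B\oplus B^*$ of two indecomposable isotropic subbundles.

Suppose there is only one block, so that $E=B\oplus B^*$, and let $\beta$ be the type of $B$. Generality gives $H^1(RB)=H^1(RB^*)=0$. So
$$D(\alpha)=-2\chi(\ad E)=-(\beta,\beta)-2\chi(RB)-2\chi(RB^*)\leq-(\beta,\beta),$$
which is (a).

Suppose there are several blocks. By generality the tensor product of two distinct blocks has no $H^1$, so their types pair non-negatively. If all these types have non-positive square, they are isotropic and proportional to $\alpha$, by Lemma \ref{L:cone}. They are then balanced roots with $p=1$, contrary to $\alpha\in\Sigma$.

So some block has a type $\gamma$ with $(\alpha,\gamma)\geq(\gamma,\gamma)>0$. By Lemma \ref{L:cone}, $\gamma$ is not a root. The block is therefore $B\oplus B^*$, and the type $\beta$ of $B$ is a root with $d=(\alpha,\beta)>0$. By Lemma \ref{L:reduced}, $\beta$ is real and not balanced, and $\nu(\beta)\leq1$.

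Let $E_0$, of type $\alpha_0$, be the sum of the other blocks. Both $\chi(B\otimes E_0)$ and $\chi(B^*\otimes E_0)$ are non-negative, so
\begin{equation}\label{E:skew}
|\chi^-(B\otimes E_0)|\leq(\beta,\alpha_0)=d-4+\nu(\beta).
\end{equation}
We also know that $s_\beta\alpha=\alpha-d\beta$ has non-negative entries.

If $\nu(\beta)=0$, then $j(B)$ is odd. Put $t=\rk\beta$. Lemma \ref{L:RR} and \eqref{E:skew} give
$$d-4\geq\rk\alpha_0=n-2t\geq(d-2)t.$$

If $\nu(\beta)=1$, let $a$ be the label with $\beta_a=\beta_{a^*}+1$, and put $t=\beta_a$. Lemma \ref{L:RR}, \eqref{E:M} and \eqref{E:skew} give
$$d-3\geq(\alpha_0)_a=\alpha_a-2t+1\geq(d-2)t+1.$$

In both cases $(d-2)(t-1)\leq-2$. This is impossible, since $t\geq1$, and $d\geq3$ by \eqref{E:skew}.
\end{proof}

\begin{lem}\label{L:nilp}
Suppose $\alpha\in\Sigma$ is imaginary, and $E$ is a general $G$--bundle of type $\alpha$. If $E$ is indecomposable but not simple, then condition \textup{(b)} of Theorem \ref{T:main} holds.
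\end{lem}

\begin{proof}
The algebra $\End E$ is local, and its skew elements lie in the radical. So $H^0(\ad E)$ consists of nilpotent elements. The last non-zero power of the radical is stable under adjoints. Hence there is a non-zero endomorphism $\varphi$, symmetric or skew, with $\varphi^2=0$. Choose one of minimal generic rank.

Let $B$ be the saturation of the image of $\varphi$. It is isotropic, and $\varphi$ induces an injection of sheaves $B^*=E/B^\perp\to B$. The resulting maps $RB^*\to RB$ and $B^*\otimes E_0\to B\otimes E_0$ have torsion cokernels, so they are onto on $H^1$. By generality and \eqref{E:seq}, $H^1(RB)=0$ and
\begin{equation}\label{E:h1}
h^1(\Fu)=h^1(B\otimes E_0)\leq h^1(B^*\otimes E_0)\leq h^0(RB^*).
\end{equation}

Let $\psi:B\to B^*$ be a non-zero section of $RB^*$. Then $\varphi\psi\varphi$ defines a non-zero skew endomorphism of $E$ of square zero. By minimality $\psi$ is injective. Comparing degrees, it is an isomorphism. A vector space of maps in which every non-zero element is an isomorphism has dimension at most one, so $h^0(RB^*)\leq1$.

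The kernel of the connecting map
$$\End B\oplus H^0(\ad E_0)\to H^1(\Fu)$$
comes from $H^0(\Fp)$, so it consists of nilpotent elements. It does not contain the identity of $B$. Hence all the numbers in \eqref{E:h1} equal one. In particular $\psi$ exists, and it is a non-degenerate form on $B$ of sign $-\eps$.

The kernel is thus a hyperplane, and it meets every two-dimensional subspace non-trivially. So $\End B$ has no non-trivial idempotent, and $H^0(\ad E_0)$ has no non-zero semisimple element. The second fact shows that $E_0$ has no hyperbolic block. Its type $\alpha_0$ is therefore a sum of balanced positive roots, and it is non-zero by \eqref{E:h1}.

If the radical of $\End B$ were non-zero, it would contain a non-zero $f$ that is symmetric or skew for $\psi$. Then $f\psi^{-1}:B^*\to B$ would contradict the minimality of $\varphi$. So $B$ is simple. By Proposition \ref{P:simple} with sign $-\eps$, and Theorem \ref{T:GL}, its type $\delta$ lies in $\Sigma$.

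Finally, $\alpha=2\delta+\alpha_0$, and
$$D(\delta)=-2\chi(RB^*)=-2,\qquad(\delta,\alpha_0)=2\chi(B\otimes E_0)\geq-2.$$
If $\delta$ were real we would have $(\alpha,\delta)\geq2$, contrary to Lemma \ref{L:cone}.
\end{proof}

\begin{proof}[\emph{\textbf{Proof of Theorem \ref{T:main}}}]
Suppose $\alpha$ is real. The irreducible solution in $GL(n)$ is rigid, hence unique up to isomorphism \cite{Ka}. Its dual is also a solution, so it preserves a non-degenerate form, unique up to scale, of some sign $\eps'$. It has no moduli in the isometry group of this form, so $D(\alpha)$ vanishes when computed with $\eps'$. The values of $D(\alpha)$ for the two signs add up to $-2$. So $\eps'=\eps$ exactly when $D(\alpha)=0$. Semisimple elements of $G$ with the same eigenvalues are conjugate, and the first claim follows.

Suppose $\alpha$ is imaginary and (a) and (b) fail. By Lemma \ref{L:invariance} these hypotheses are invariant under double reflections. By Proposition \ref{P:reflect} so is solvability. We may therefore assume that $\alpha$ is reduced. Lemmas \ref{L:indec} and \ref{L:nilp} show that a general $G$--bundle of type $\alpha$ is simple, and Proposition \ref{P:simple} applies.
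\end{proof}

\section{Determination of solvable types in $SO(2m+1)$}\label{S:odd}

In this section $\eps=1$. Condition (a) requires even rank, so the task is to exclude (b). For a rank one root $\beta$ and a vector $\delta$, we write $\delta_{\beta_i}$ for the entry of $\delta$ at the $i$--th label of $\beta$. If $\rk\delta=r$, then
\begin{equation}\label{E:ell}
\begin{gathered}
(\delta,\beta)=2r-\sum_i(r-\delta_{\beta_i}),\\
2\ell(\delta)=\sum_i(r-\delta_{i,+}-\delta_{i,-})-2r.
\end{gathered}
\end{equation}

\begin{lem}\label{L:hyper}
Suppose $\delta\in\Sigma$ is imaginary and reduced, and $D(\delta)=-2$. Then $\delta$ is dominant, and $(\delta,\tau)\leq-4$ for every rank one root $\tau=\tau^*$.
\end{lem}

\begin{proof}
The hypothesis says that $2\ell(\delta)=4-(\delta,\delta)\geq4$. By \eqref{E:ell}, $(\delta,\tau)\leq-2\ell(\delta)$, which gives the second claim.

Suppose $\delta$ is not dominant. We will show that $-(\delta,\delta)\geq2\ell(\delta)$, a contradiction. Apply Lemma \ref{L:reduced} to $\delta$, and put $d=(\delta,\beta)>0$. By the second claim $\nu(\beta)=1$, so $\beta$ has one complex label $a$, which we place at the point $1$. Write $m=\delta_a$.

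Let $\delta'$ be the dominant vector given by (A) or (B). Let $w_i$ be its largest entries, and put $x_i=\delta'_{\beta_i}$. Then
$$-(\delta,\delta)=e(\delta')\rk\delta'+\sum_i\sum_{b\in A_i}\delta'_b(w_i-\delta'_b)\geq e(\delta')x_1+\sum_ix_i(w_i-x_i).$$
By \eqref{E:ell},
$$x_1=m-d=\sum_{i\geq2}(r-\delta_{\beta_i})-r\geq2\ell(\delta).$$
In case (A) we have $w_1\geq\delta'_{a^*}=m>x_1$, and we are done.

In case (B) we have $w_2=x_2$ and
$$e(\delta')+\sum_i(w_i-x_i)=-(\delta',\beta)=d\geq1.$$
So it is enough to show that $x_i\geq2\ell(\delta)$ for $i\geq3$. Put $d'=(\delta,\beta')$, $u=\sum_{i\geq3}(r-\delta_{\beta_i})$ and $o=\delta_{2,+}+\delta_{2,-}$. Then $d+d'=2m+o-2u$, and $\delta_{\beta_i}\geq r-u\geq2m-u$. Hence
$$x_i=\delta_{\beta_i}-d-d'\geq u-o\geq2\ell(\delta),$$
where the last step uses \eqref{E:ell}.
\end{proof}

\begin{proof}[\emph{\textbf{Proof of Theorem \ref{T:odd}}}]
An irreducible solution in $O(n)$ is also one in $GL(n)$. By Theorem \ref{T:GL}, it remains to show that every $\alpha\in\Sigma$ of odd rank is solvable.

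If $\alpha$ is real, we saw that the solution in $GL(n)$ preserves a non-degenerate form. Since $n$ is odd, the form is symmetric.

Suppose $\alpha$ is imaginary. Condition (a) fails because $n$ is odd. Suppose $\alpha=2\delta+\alpha_0$ as in (b). By Lemma \ref{L:invariance}, we may apply double reflections to this decomposition until $\delta$ is reduced. The vector $\alpha_0$ is self-dual of odd rank and has non-negative entries, so at each point it has a positive entry at a sign. Thus there is a rank one root $\tau=\tau^*$ such that $\alpha_0-\tau$ has non-negative entries. Lemma \ref{L:hyper} gives
$$(\delta,\alpha_0)\leq(\delta,\tau)\leq-4,$$
contrary to (b). So $\alpha$ is solvable by Theorem \ref{T:main}.
\end{proof}

\section{Arbitrary eigenvalues}\label{S:all}

We return to both signs $\eps$ and drop the genericity assumption. The following is Wright's counting lemma \cite[Lemma 3.2]{W}, summed over the points. We include a short proof.

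\begin{lem}\label{L:count}
Suppose $\alpha=\gamma_1+\cdots+\gamma_t$ has rank $n$, and each $\gamma_j$ has non-negative entries and rank $c_j$. Then
$$-\sum_{j<l}(\gamma_j,\gamma_l)\geq\frac{e(\alpha)}n\sum_{j<l}c_jc_l.$$
\end{lem}

\begin{proof}
Let $\gamma$ be one of the summands, of rank $c$, and write $\gamma_a=y_a\alpha_a$ with $0\leq y_a\leq1$. By concavity of $y(1-y)$,
$$\sum_{a\in A_i}\gamma_a(\alpha_a-\gamma_a)\leq w_i\sum_{a\in A_i}\alpha_ay_a(1-y_a)\leq\frac{w_i}nc(n-c).$$
So $-(\gamma,\alpha-\gamma)\geq e(\alpha)c(n-c)/n$. Now sum over the summands and divide by two.
\end{proof}

We also need a lower bound on the dimension of the space of solutions up to conjugacy. The isotropy argument below is familiar from the study of moment maps; compare \cite{Lo}.

\begin{lem}\label{L:lower}
Let $X$ be an irreducible component of the variety of solutions for semisimple classes of type $\alpha$. Its image $Z$ in the affine quotient by $G$ has dimension at least $D(\alpha)$.
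\end{lem}

\begin{proof}
The smooth affine variety $M=\prod C_i$ carries a $G$--invariant two-form $\omega$ for which the product map is a group valued moment map \cite{AMM,Bo}. At a solution, $\omega$ is non-degenerate, and the tangent space to the orbit is $\omega$--orthogonal to the kernel of the derivative of the product map. Since $\codim X\leq\dim G$, the restriction of $\omega$ to the smooth locus of $X$ has rank at least $\dim M-2\dim G=D(\alpha)$.

Let $G^\circ$ be the identity component of $G$. It has only countably many conjugacy classes of cocharacters. So the Hilbert--Mumford criterion gives a cocharacter $\lambda$ and a smooth irreducible locally closed $Y\subset X$ such that $G^\circ Y$ is dense in $X$, and $\pi(y)=\lim_{t\to0}\lambda(t)y$ exists and has closed orbit for all $y\in Y$. Invariance of $\omega$ gives $\omega|_Y=\pi^*\omega$.

Each fibre of $\pi(Y)\to Z$ lies in one orbit. So the generic rank of $\omega$ on $\pi(Y)$, and hence on $Y$, is at most $\dim Z$. At a general point of $Y$, the tangent space to $X$ is spanned by the tangent spaces to $Y$ and to the orbit. So the generic rank of $\omega$ on $X$ is also at most $\dim Z$.
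\end{proof}

\begin{proof}[\emph{\textbf{Proof of Theorem \ref{T:all}}}]
Let $\alpha$ be the type, so that $e=e(\alpha)\geq7$ and $(\alpha,\alpha)\leq-ne$. For a vector $\beta$, set $\kappa(\beta)=\frac12(\beta,\beta^*)+\eps\ell(\beta)$. Then
\begin{equation}\label{E:kappa}
D(\beta+\beta^*)=-(\beta,\beta)-2\kappa(\beta).
\end{equation}
Since $n-\alpha_{i,+}-\alpha_{i,-}\leq2(n-w_i)$, we have $|\ell(\alpha)|\leq n+e$. If $\alpha=\beta+\beta^*$, then $(\beta,\beta^*)\leq(\alpha,\alpha)/4$, and so
\begin{equation}\label{E:lagr}
\kappa(\beta)\leq-\frac{ne}8+\frac{n+e}2\leq\frac{28-3n}8<-2.
\end{equation}

We first show that solutions exist. Order the labels by decreasing multiplicity. Then $\alpha$ has connected support and pairs non-positively with all simple roots, so it is an imaginary root. For a decomposition into $t\geq2$ balanced positive roots $\gamma_j$ we have $\sum_{j<l}c_jc_l\geq n(t-1)/2$. Lemma \ref{L:count} gives
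$$p(\alpha)-\sum_jp(\gamma_j)\geq(t-1)\left(\frac e2-1\right)>0.$$
So $\alpha\in\Sigma$, and $\alpha$ is reduced because it is dominant. Condition (a) fails by \eqref{E:kappa} and \eqref{E:lagr}. Condition (b) fails because Lemma \ref{L:count} gives $(2\delta,\alpha_0)\leq-7(n-1)/n<-4$. By Lemmas \ref{L:indec} and \ref{L:nilp} there is a simple $G$--bundle of type $\alpha$. Proposition \ref{P:simple} now provides a solution.

Irreducibility is an open condition, and points of the affine quotient are represented by semisimple solutions. So by Lemma \ref{L:lower}, it remains to show that reducible semisimple solutions depend on fewer than $D(\alpha)$ parameters.

Such a solution is an orthogonal sum of blocks, of types $\gamma_1,\ldots,\gamma_t$ and ranks $c_1,\ldots,c_t$. Each block is irreducible, or is $W\oplus W^*$ with $W$ irreducible and isotropic. Let $s$ be the number of blocks of the second kind. A block of the first kind and type $\gamma$ depends on $D(\gamma)$ parameters. If $W$ has type $\beta$, a block of the second kind depends on
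$$2p(\beta)=D(\beta+\beta^*)+2\kappa(\beta)+2$$
parameters. If $t=1$, this is less than $D(\alpha)$ by \eqref{E:lagr}.

Suppose $t\geq2$. Counting invariants gives
$$\kappa(\beta)=2\dim RW-\sum_i\codim(RW)^{g_i}.$$
By Scott's inequality \cite{Sc}, this is at most the sum of the dimensions of the invariants of the whole tuple on $RW$ and on $RW^*$. Schur's lemma gives $\kappa(\beta)\leq2$. Now $D(\alpha)=\sum_jD(\gamma_j)-\sum_{j<l}(\gamma_j,\gamma_l)$, so by Lemma \ref{L:count} it suffices to check that
$$7\sum_{j<l}c_jc_l>6sn.$$

If $s\leq1$, this follows from $\sum_{j<l}c_jc_l\geq n-1$. If $2\leq s\leq n/2$, then $s$ of the $c_j$ are at least two, so $\sum_{j<l}c_jc_l\geq2(s-1)(n-s)$. The function $14(s-1)(n-s)-6sn$ is concave in $s$. Its values at $s=2$ and $s=n/2$ are $2(n-14)$ and $n(n-14)/2$, and both are positive.
\end{proof}

\end{document}
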